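\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An explicit asymptotically Hilbertian space without the A.P.]
{An explicit asymptotically Hilbertian space without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Casazza, Garc\'{\i}a and Johnson showed that the approximation property
can fail in a subspace of a space which has an unconditional basis, is
nearly a weak Hilbert space, and splits into two summands whose subspaces
all have the approximation property. We give a short, self-contained proof,
in the same ambient space and under a weaker condition on the exponents.
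The subspace is defined by a single formula. An elementary bound for
quadratic Gauss sums replaces the random choices of Davie and the
combinatorial partitions of Szankowski.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the theorem of Casazza, Garc\'{\i}a and Johnson
\cite{CGJ} that a Banach space can be very close to Hilbert space and still
fail the approximation property. Their example lies in a space
\[
Z=\Bigl(\sum_{n=0}^\infty \ell_{p_n}^{k_n}\Bigr)_2,
\qquad k_n=3\cdot 2^n,\qquad 2<p_n<\infty,\qquad p_n\downarrow 2,
\]
and so will ours. The unit vectors form a $1$-unconditional basis of $Z$.
As in \cite{CGJ} the scalars are complex; the real case is deduced at the
end. Subspaces of Banach spaces are understood to be closed.

We recall the definitions. A space $X$ has the \textsl{approximation
property} if its identity can be approximated, uniformly on each compact
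set, by finite rank operators. It has the \textsl{bounded approximation
property} if the norms of these operators can be kept below a fixed
constant. Let $H_X(m,K)$ be the least codimension of a subspace of $X$ in
which all $m$-dimensional subspaces are $K$-isomorphic to $\ell_2^m$. If for
some $K$ this is finite for all $m$, then $X$ is \textsl{asymptotically
Hilbertian}. Passing to a subspace does not increase $H_X(m,K)$. The rate of
growth matters because a type $2$ space with $H_X(m,K)\le Km$ for all $m$ is
a weak Hilbert space (see \cite[Section 1]{CGJ}), and Pisier \cite{P} proved
that weak Hilbert spaces have the approximation property.

\begin{theorem}\label{main}
Let $Z$ be as above and put $\eps_n=2^{n(1/p_n-1/2)}$.
\begin{enumerate}
\item[(a)] If $\sum_n\eps_n<\infty$, then $Z$ has a subspace $E$ which fails
the approximation property.
\item[(b)] $Z$ is asymptotically Hilbertian. If $p_n-2=O(n^{-1}\log n)$, then
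there is a $K$ such that $H_Z(m,K)\le m^{\log\log m}$ for all large $m$.
\item[(c)] The blocks $\ell_{p_n}^{k_n}$ can be divided into two families so
that, in the resulting decomposition $Z=Z_1\oplus Z_2$, every subspace of
$Z_1$ and every subspace of $Z_2$ has the bounded approximation property.
\end{enumerate}
\end{theorem}

Both hypotheses hold if $1/2-1/p_n=2n^{-1}\log_2 n$ for large $n$, since then
$\eps_n=n^{-2}$. Condition (2.8) of \cite{CGJ} forces $\eps_n=o(n^{-5/2})$,
so (a) covers every sequence $(p_n)$ allowed there.

The difficulty is in (a). The proof in \cite{CGJ} follows Davie's version
\cite{D} of Enflo's counterexample \cite{E}. It needs a random splitting of
the characters of a finite group and a random choice of signs, each
controlled by a large deviation estimate and a union bound. Szankowski's
construction \cite{S} is deterministic, but it rests on a combinatorial lemma
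about systems of partitions, followed by an average over signs. Reinov
\cite{R} used it to obtain a space without the approximation property whose
$m$-dimensional subspaces are $C\log^{1+\delta}m$-Euclidean. In recent work
on the approximation property of pairs, Cai and Sun \cite{CS} use random
orthogonal frames and fourth moment estimates.

The proof below needs neither probability nor a partition lemma. We write
down an orthonormal basis of $\mathbb C^{k_n}$ for each $n$, and every inner
product that has to be estimated is either zero or made of at most two Gauss
sums. This choice of bases is the contribution of the note. The averaged
traces are Enflo's. The way each block ties $2^n$ coordinates to the next
$2^{n+1}$ is Davie's, and the indexing by a binary tree is as in \cite{S}.
Quadratic phases are a familiar source of bases with small mutual inner
products (\cite{A}, \cite{WF}).

We also prove (b) and (c) in full. Both come from a crude form of Lewis'
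change of density \cite{L}, which takes a few lines and makes type and cotype
unnecessary. The argument for (c) is Johnson's (\cite{J}; see also
\cite[1.g.7]{LT}).

\section{The example}

Write $e(\theta)=\exp(2\pi i\theta)$ and $\omega=e(1/3)$. If $N$ is a power
of $2$ and $a,b$ are integers with $8\nmid a$, then
\begin{equation}\label{gauss}
\Bigl|\sum_{t \bmod N} e\Bigl(\frac{at^2+bt}{N}\Bigr)\Bigr|\le 3\sqrt N .
\end{equation}
Indeed, the square of the left side equals
$\sum_{d \bmod N} e((ad^2+bd)/N)\sum_{t \bmod N} e(2adt/N)$. The inner sum
vanishes unless $N$ divides $2ad$, and this happens for $\gcd(2a,N)\le 8$
residues $d$.

Let $(\delta_t)_{t\ge1}$ be the unit vectors in the space $c_{00}$ of finitely
supported sequences. Put $\ip{x}{y}=\sum_t x(t)\overline{y(t)}$ for any
sequence $x$ and any $y\in c_{00}$. The interval
$I_n=\{2^n,\dots,2^{n+1}-1\}$ is a complete residue system modulo $2^n$, and
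the sets $\{t,2t,2t+1\}$, $t\in I_n$, partition $I_n\cup I_{n+1}$. For
$n\ge0$ let $G_n$ consist of the $k_n$ triples $g=(n,j,b)$ with
$j\in\{1,3,5\}$ and $0\le b<2^n$, and let $G=\bigcup_n G_n$. With $N=2^n$,
define
\begin{equation}\label{basis}
f_g=\frac{1}{\sqrt{3N}}\sum_{t\in I_n} e\Bigl(\frac{jt^2+bt}{N}\Bigr)
\bigl(\delta_t+\omega^{j}\delta_{2t}+\omega^{2j}\delta_{2t+1}\bigr).
\end{equation}
Let $S_n$ be the operator on $\ell_2(I_n\cup I_{n+1})$ which multiplies the
coordinates in $I_n$ by $2$ and those in $I_{n+1}$ by $-1$. Put
$\Phi_g=S_nf_g$ for $g\in G_n$.

\begin{lemma}\label{flat}
The vectors $(f_g)_{g\in G_n}$ form an orthonormal basis of
$\ell_2(I_n\cup I_{n+1})$. For $g\in G_n$ and $h\in G_m$ we have
$\abs{\ip{\Phi_g}{f_h}}\le 4\cdot 2^{-n/2}$, and $\ip{\Phi_g}{f_h}=0$ if
$\abs{m-n}>1$.
\end{lemma}

\begin{proof}
Let $g=(n,j,b)$ and $h=(m,j',b')$. If $\abs{m-n}>1$, the supports are
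disjoint.

Suppose $m=n$. Put $\zeta=\omega^{j-j'}$ and
$\sigma=\sum_{t\in I_n}e\bigl(((j-j')t^2+(b-b')t)/N\bigr)$. Then
\[
\ip{f_g}{f_h}=\frac{1+\zeta+\zeta^2}{3N}\,\sigma,\qquad
\ip{\Phi_g}{f_h}=\frac{2-\zeta-\zeta^2}{3N}\,\sigma .
\]
If $j=j'$, then $\zeta=1$. The second product is $0$, and the first is $1$ or
$0$ according as $b=b'$ or not. If $j\ne j'$, then $j-j'\in\{\pm2,\pm4\}$, so
$\zeta+\zeta^2=-1$. The first product is $0$, and by \eqref{gauss} the second
has modulus at most $3/\sqrt N$. In particular the $k_n$ vectors $f_g$ are
orthonormal, and hence form a basis.

Suppose $m=n+1$. The supports meet in $I_{n+1}$, and for $t\in I_n$ and
$r\in\{0,1\}$,
\[
f_g(2t+r)\,\overline{f_h(2t+r)}=\frac{c_r}{3\sqrt2\,N}\;
e\Bigl(\frac{(j-2j')t^2+(b-b'-2rj')t}{N}\Bigr),
\]
where $\abs{c_r}=1$ and $c_r$ does not depend on $t$. Since $j-2j'$ is odd,
\eqref{gauss} gives $\abs{\ip{f_g}{f_h}}\le\sqrt{2/N}$. On $I_{n+1}$ we have
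$\Phi_g=-f_g$ and $\Phi_h=2f_h$. Therefore
$\abs{\ip{\Phi_g}{f_h}}\le\sqrt2\cdot2^{-n/2}$ and
$\abs{\ip{\Phi_h}{f_g}}\le4\cdot2^{-(n+1)/2}$. The last inequality, with the
roles of $g$ and $h$ exchanged, settles the case $m=n-1$.
\end{proof}

Regard $Z$ as a space of functions on $G$, its $n$th block being
$\ell_{p_n}(G_n)$. For a sequence $x$ let $Jx=(\ip{x}{f_h})_{h\in G}$, and
\emph{define $E$ to be the closure of $J(c_{00})$ in $Z$}. By the lemma,
\begin{equation}\label{coord}
x(t)=\sum_{h\in G_n}\ip{x}{f_h}\,f_h(t)\qquad(t\in I_n).
\end{equation}
So if $x_i\in c_{00}$ and $Jx_i$ converges in $Z$, then $x_i$ converges
coordinatewise to a sequence $x$, and $\lim_i Jx_i=Jx$. Moreover $Jx$
determines $x$. We may thus identify $E$ with a space of sequences, normed by
$\|x\|=\|Jx\|_Z$, in which $c_{00}$ is dense. Note that
$\abs{\ip{x}{f_h}}\le\|x\|$ for all $h$, and that
$\abs{x(1)}\le\sqrt3\,\|x\|$ by \eqref{coord}.

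For a bounded operator $T$ on $E$ put
\[
\beta_n(T)=2^{-n}\sum_{t\in I_n}(T\delta_t)(t).
\]
Consider the operator on $\ell_2(I_n\cup I_{n+1})$ which sends $x$ to the
restriction of $TS_nx$ to $I_n\cup I_{n+1}$. Computing its trace in the basis
$(\delta_t)$ and in the basis $(f_g)$, we get
\[
2^{n+1}\bigl(\beta_n(T)-\beta_{n+1}(T)\bigr)
=\sum_{g\in G_n}\ip{T\Phi_g}{f_g}.
\]
The sum has $3\cdot2^n$ terms, so
\begin{equation}\label{step}
\abs{\beta_n(T)-\beta_{n+1}(T)}\le\tfrac32\max_{g\in G_n}\|T\Phi_g\|.
\end{equation}
For $g\in G_n$, Lemma \ref{flat} gives (with $\eps_{-1}=0$)
\begin{equation}\label{small}
\|\Phi_g\|\le 4\cdot2^{-n/2}\sum_{\abs{m-n}\le1}k_m^{1/p_m}
\le 10\,(\eps_{n-1}+\eps_n+\eps_{n+1})=:a_n .
\end{equation}

Now assume $\sum\eps_n<\infty$. Then $\sum a_n<\infty$, so there are
$\eta_n>0$ with $\sum\eta_n<\infty$ and $a_n/\eta_n\to0$. By \eqref{small}
the set
\[
\mathcal C=\{0,\delta_1\}\cup\{\Phi_g/\eta_n : n\ge0,\ g\in G_n\}
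\]
consists of a null sequence and its limit, so it is compact. Since
$\abs{\beta_0(T)}\le\sqrt3\,\|T\delta_1\|$, adding the inequalities
\eqref{step} yields
\begin{equation}\label{bound}
\abs{\beta_n(T)}\le A\sup_{x\in\mathcal C}\|Tx\|\quad\text{for all }n,
\qquad A=\sqrt3+\tfrac32\sum_m\eta_m .
\end{equation}
If $T$ has finite rank and its range lies in $c_{00}$, then $\beta_n(T)=0$
for large $n$. Every finite rank operator is a norm limit of such operators,
and the functionals $\beta_n$ are uniformly bounded by \eqref{bound}. Hence
$\beta_n(T)\to0$ for every $T$ of finite rank. As $\beta_n(I_E)=1$, every
such $T$ satisfies
\[
1=\lim_n\beta_n(I_E-T)\le A\sup_{x\in\mathcal C}\|x-Tx\|.
\]
Thus $E$ fails the approximation property, and (a) is proved.

\medskip

We next measure how close $Z$ is to Hilbert space. Let
$Z^{(n)}=\bigl(\sum_{i\ge n}\ell_{p_i}^{k_i}\bigr)_2$. Its codimension in $Z$
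is $3(2^n-1)$.

\begin{lemma}\label{density}
Let $F\subset Z^{(n)}$ have dimension at most $m$, where $m\ge1$, and put
$L=m^{(p_n-2)/2}$. Then $F$ is $L$-isomorphic to a Hilbert space and is the
range of a projection on $Z^{(n)}$ of norm at most $L$.
\end{lemma}

\begin{proof}
It is enough to find a Hilbertian seminorm $[\,\cdot\,]$ with
\begin{equation}\label{semi}
[z]\le L\|z\|\quad\text{for all }z,\qquad \|x\|\le[x]\quad\text{for }x\in F.
\end{equation}
For then the two norms are $L$-equivalent on $F$, and the orthogonal
projection $Q$ onto $F$ satisfies $\|Qz\|\le[Qz]\le[z]\le L\|z\|$.

First let $F$ be a subspace of a single block $\ell_p^k$, where
$2<p\le p_n$. Take an Auerbach basis $(x_s)$ of $F$ and let
$u=\sum_s\abs{x_s}$, the moduli being taken coordinatewise. Then
$\|u\|_p\le m$, and $\abs{x}\le u$ for every unit vector $x\in F$. Put
$[z]^2=\sum_t\abs{z(t)}^2u(t)^{p-2}$. H\"older's inequality gives
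$[z]^2\le\|z\|_p^2\|u\|_p^{p-2}\le L^2\|z\|_p^2$. For a unit vector $x\in F$
we have $1=\sum_t\abs{x(t)}^p\le[x]^2$. This is \eqref{semi} on that block.
In general, apply this to the image of $F$ in each block and take the
$\ell_2$-sum of the resulting seminorms.
\end{proof}

For fixed $m$ we have $L\le2$ once $n$ is large, so $Z$ is asymptotically
Hilbertian. Suppose that $p_n-2=O(n^{-1}\log n)$, and for large $m$ take
$n=\lfloor\log m\,\log\log m\rfloor$, with natural logarithms. Then
$\log n\sim\log\log m$, so $(p_n-2)\log m$ is bounded. Hence $L\le K$ for
some $K$ independent of $m$, and for large $m$
\[
H_Z(m,K)\le3\cdot2^n\le3\,m^{(\log2)\log\log m}\le m^{\log\log m}.
\]
This proves (b).

\medskip

To prove (c), choose $0=n_0<n_1<\cdots$ as follows. Given $n_r$, let $d_r$ be
the codimension of $Z^{(n_r)}$, take an integer $m_r\ge2\cdot25^{d_r}$, and
choose $n_{r+1}$ so large that $m_r^{(p_{n_{r+1}}-2)/2}\le2$. Put the blocks
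with $n_r\le n<n_{r+1}$ into $Z_1$ when $r$ is odd and into $Z_2$ when $r$ is
even.

Let $Y$ be a subspace of $Z_1$ or of $Z_2$, and let $F\subset Y$ be finite
dimensional. We shall find a finite rank operator on $Y$ of norm at most $14$
which is the identity on $F$. Taking for $F$ the span of a fine finite net in
a given compact set, we then get the bounded approximation property.

Choose $r$ such that $\dim F\le25^{d_r}$ and the summand containing $Y$ omits
the blocks with $n_r\le n<n_{r+1}$. Then $Y_0=Y\cap Z^{(n_r)}$ lies in
$Z^{(n_{r+1})}$, and $\dim Y/Y_0\le d_r$. By comparison of volumes, the unit
ball of $Y/Y_0$ has a $\frac12$-net with at most $25^{d_r}$ points. Lift each
of them to a vector in $Y$ of norm at most $2$, and let $W$ be the span of
these vectors and $F$. Then $\dim W\le m_r$. Every point of the unit ball of
$Y/Y_0$ is a sum $\sum_{s\ge0}2^{-s}v_s$ with each $v_s$ in the net. So every
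$y\in Y$ can be written as
\[
y=w+y_0,\qquad w\in W,\quad y_0\in Y_0,\quad
\|w\|\le4\|y\|,\quad\|y_0\|\le5\|y\|.
\]
By Lemma \ref{density} there is a projection $Q$ from $Y_0$ onto $W\cap Y_0$
with $\|Q\|\le2$. Set $P(w+y_0)=w+Qy_0$. This is well defined because $Q$ is
the identity on $W\cap Y_0$. It is a projection from $Y$ onto $W\supset F$,
and $\|P\|\le4+2\cdot5=14$. The proof of Theorem \ref{main} is complete.

\begin{remark}
The construction gives $H_{Z_i}(m_r,2)\le d_r$ for every second $r$, and
$m_r$ may be taken as large as we please. So for any prescribed
$\varphi(m)\to\infty$, such as an iterate of the logarithm, we can arrange
that each $Z_i$ satisfies $H_{Z_i}(m,2)\le\varphi(m)$ for infinitely many
$m$.
\end{remark}

\begin{remark}
The space $E$ also fails the approximation property as a real space. For if a
real-linear finite rank operator $T$ is close to the identity on
$\mathcal C\cup i\mathcal C$, then the complex-linear operator
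$x\mapsto\frac12(Tx-iT(ix))$ is close to the identity on $\mathcal C$.
Complex $\ell_p^k$ is $\sqrt2$-isomorphic to real $\ell_p^{2k}$, so (a) holds
over the reals with $k_n=6\cdot2^n$. The proofs of (b) and (c) carry over,
with only the codimension of $Z^{(n)}$ doubled.
\end{remark}

The proof of (a) used only that the norm of $Z$ dominates the supremum norm
and is dominated by the sum of the norms of the blocks. Hence the closure of
the same space $J(c_{00})$ in $\ell_p(G)$, $2<p<\infty$, or in $c_0(G)$ also
fails the approximation property, which recovers the theorem of Enflo and
Davie. Some condition on $(\eps_n)$ is needed in (a), since $Z$ is isomorphic
to $\ell_2$ when $\inf_n\eps_n>0$. The argument does not decide what happens
when $\eps_n\to0$ but $\sum\eps_n=\infty$.

\end{document}
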